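\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}

\begin{document}

\title[Ground states by direct minimization]{Ground states of periodic
Schr\"odinger systems by direct minimization on the Nehari-Pankov set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mederski's theorem on the existence and exponential
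decay of ground states of the periodic system
$$-\Delta u_i+V_i(x)u_i=\partial_{u_i}F(x,u)\ \hbox{ in }\R^N,\quad i=1,\dots,K,$$
where $0\notin\sigma(-\Delta+V_i)$ and $F$ satisfies a weak monotonicity
condition. One explicit gradient step shows that, on the Nehari-Pankov set, the
derivative of the energy is controlled by the excess of the energy over its
infimum. Hence every minimizing sequence is a Palais-Smale sequence. The proof
needs no degree, deformation, minimax theorem, Ekeland's principle or reduced
functional.
\end{abstract}

\maketitle

\noindent{\bf MSC 2020:} Primary: 35J50; Secondary: 35J47, 35Q55, 35B40.

\noindent{\bf Keywords:} ground state, Nehari-Pankov manifold, strongly
indefinite functional, Schr\"odinger system, spectral gap, exponential decay.

\section*{Introduction}
\setcounter{section}{1}

This note deals with solutions $u=(u_1,\dots,u_K)\in X:=H^1(\R^N)^K$,
$N,K\geq1$, of the system
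\begin{equation}\label{eq}
-\Delta u_i+V_i(x)u_i=f_i(x,u)\quad\hbox{in }\R^N,\quad i=1,\dots,K,
\end{equation}
which models gap solitons in photonic crystals and mixtures of Bose-Einstein
condensates, see \cite{Pankov,Mederski}. Our hypotheses are those of Mederski
\cite{Mederski}. Pointwise conditions are meant for a.e. $x\in\R^N$ and all
$u,v\in\R^K$, and $uv$ denotes the scalar product in $\R^K$.
\begin{itemize}
\item[(V)] Each $V_i\in L^\infty(\R^N)$ is $\Z^N$-periodic and
$0\notin\sigma(-\Delta+V_i)$.
\item[(F1)] $f=(f_1,\dots,f_K)$ is measurable and $\Z^N$-periodic in $x$,
continuous in $u$, and $f=\partial_uF$ for a function $F$ with $F(x,0)=0$.
\item[(F2)] $|f(x,u)|\leq a(1+|u|^{p-1})$ for some $a>0$ and
$2<p<2^*=\frac{2N}{(N-2)_+}$.
\item[(F3)] $|f(x,u)|/|u|\to0$ as $u\to0$, uniformly in $x$.
\item[(F4)] $f(x,u)u\geq2F(x,u)\geq0$.
\item[(F5)] $F(x,u)/|u|^2\to\infty$ as $|u|\to\infty$, uniformly in $x$.
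\item[(F6)] $\displaystyle F(x,u)-F(x,v)\leq
\frac{(f(x,u)u)^2-(f(x,u)v)^2}{2f(x,u)u}$ whenever $f(x,u)v=f(x,v)u>0$.
\end{itemize}
For $K=1$, condition (F6) holds if $f(x,u)/|u|$ is nondecreasing in $u$ on both
half-lines.

By a {\em solution} we mean a weak solution in $X$, that is, a critical point of
the $\cC^1$ functional
$$\J(u)=\frac12B(u,u)-\int_{\R^N}F(x,u)\,dx,\qquad
B(u,v):=\sum_{i=1}^K\int_{\R^N}\nabla u_i\cdot\nabla v_i+V_i(x)u_iv_i\,dx.$$
The positive and the negative parts of the spectra of the operators
$-\Delta+V_i$ give a splitting $X=X^+\oplus\tX$, $u=u^++\tu$, in which both
summands may have infinite dimension. The {\em Nehari-Pankov set} \cite{Pankov} is
\begin{equation}\label{DefN}
\cN:=\{u\in X\setminus\tX\mid \J'(u)\hbox{ vanishes on }\R u\oplus\tX\},
\end{equation}
and a {\em ground state} is a solution $u\in\cN$ at the level $c:=\inf_\cN\J$.
We give a new proof of the following result, which is
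\cite[Theorem 1.1]{Mederski}.

\begin{Th}\label{ThMain}
{\rm(a)} Under {\rm(V)} and {\rm(F1)--(F6)}, system \eqref{eq} has a ground
state.

{\rm(b)} Under {\rm(V)} and {\rm(F1)--(F3)}, every solution $u$ of \eqref{eq} is
continuous and satisfies $|u(x)|\leq Ce^{-\alpha|x|}$ on $\R^N$ for some
$\alpha,C>0$.
\end{Th}

The main difficulty in (a) is to find a Palais-Smale sequence at the level $c$.
For $K=1$ and strictly increasing $f(x,u)/|u|$, Szulkin and Weth
\cite{SzulkinWeth} showed that $\cN$ meets each half-space $\R^+w\oplus\tX$,
$w\in X^+\setminus\{0\}$, exactly once. This leads to a $\cC^1$ functional on the
unit sphere of $X^+$, to which Ekeland's principle applies. Uniqueness of the
intersection point is also assumed in the recent work of Mandel and Weth
\cite{MandelWeth}. Weak monotonicity does not guarantee it, and we know of three
ways to get around this.

The first is infinite-dimensional linking, which rests on the degree and the
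deformations of Kryszewski and Szulkin \cite{KryszSzulkin}. It is used by Liu
\cite{Liu} and Tang \cite{Tang} for $K=1$, and in \cite{Mederski} for
\eqref{eq}. The second, due to de Paiva, Kryszewski and Szulkin \cite{PKS} for
$K=1$, is to prove that the functional on the sphere is locally Lipschitz, to
compare its Clarke subdifferential with $\J'$, and then to apply Ekeland's
principle. The third, due to Mederski, Schino and Szulkin \cite[Section 3]{MSS},
is to maximize $\J$ along $\tX$, to prove that the reduced functional on $X^+$ is
of class $\cC^1$, to apply the mountain pass theorem, and to identify the minimax
level with $c$.

We replace these constructions by the inequality
\begin{equation}\label{eq:key}
c\,\|\J'(u)\|^2\leq\big(\J(u)-c\big)\|u^+\|^2\qquad\hbox{for all }u\in\cN,
\end{equation}
where $\|\cdot\|$ is the usual norm adapted to the splitting. Since $c>0$ and
minimizing sequences are bounded, \eqref{eq:key} shows that {\em every}
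minimizing sequence in $\cN$ is a Palais-Smale sequence. To prove
\eqref{eq:key} we compare $u$ with an arbitrary point of $\cN$ in the half-space
through $u-\nabla\J(u)$. This takes a few lines of algebra and involves no
passage to a limit. It is therefore irrelevant whether that point is unique, or
how it depends on $u$.

We have not found \eqref{eq:key} in the literature, but it has predecessors. If
$\tX=\{0\}$, our step amounts to solving the linear problem with right-hand side
$f(x,u)$ and rescaling. The idea that such a step lowers the energy goes back to
Nehari's work on ordinary differential equations \cite{Nehari}. Gradient steps of
suitably small length, followed by a return to $\cN$, underlie the algorithms in
\cite{LiZhou,GrumiauTroestler}. The remaining ingredients of (a) are known, and we
prove them in full. They are a pointwise inequality from
\cite{SzulkinWeth,Liu,Mederski} and compactness arguments adapted from
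\cite{SzulkinWeth,Lions}.

Part (b) is obtained in \cite{Mederski}, following Pankov \cite{PankovDecay},
from the stability of the essential spectrum and from theorems on eigenfunctions
of Schr\"odinger operators. We use instead one weighted test function, in the
spirit of Combes and Thomas \cite{CombesThomas} and Agmon \cite{Agmon}, and a
standard bootstrap based on Young's inequality.

Section \ref{sect:CPT} contains the gradient step in an abstract form. Its
hypotheses are verified in Section \ref{sect:Var}, where we prove \eqref{eq:key}
and Theorem \ref{ThMain}(a). Section \ref{sect:Decay} is devoted to
Theorem \ref{ThMain}(b).

\section{Critical point theory - ground states via one gradient step}
\label{sect:CPT}

In this section $X=X^+\oplus\tX$ is any orthogonal splitting of a real Hilbert
space, $\J\in\cC^1(X,\R)$, and $\cN$ is given by \eqref{DefN}. We assume:
\begin{itemize}
\item[(A1)] $\J(u)\leq\frac12\|u^+\|^2$ for $u\in X$.
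\item[(A2)] $\J(tu+v)\leq\J(u)+t\J'(u)(v)+\frac12\|v^+\|^2$ for $u\in\cN$,
$t\geq0$ and $v\in X$.
\item[(A3)] For every $w\in X^+\setminus\{0\}$ there are $z\in\cN$ and $s>0$ with
$z^+=sw$.
\end{itemize}
For $v\in\tX$, condition (A2) is the familiar statement that $u\in\cN$ maximizes
$\J$ on $\R^+u^+\oplus\tX$, where $\R^+=[0,\infty)$. The point is to use it also
for $v\notin\tX$.

\begin{Th}\label{ThAbstract}
If {\rm(A1)--(A3)} hold, then for every $u\in\cN$ there is $z\in\cN$ such that
$$\Big(1+\frac{\|\J'(u)\|^2}{\|u^+\|^2}\Big)\J(z)\leq\J(u).$$
\end{Th}

\begin{proof}
Put $g:=\nabla\J(u)$ and $\lambda:=\|g\|^2/\|u^+\|^2$. Since $u\in\cN$, we have
$g\in X^+$ and $g\perp u^+$. In particular $u^+-g\neq0$, and (A3) gives
$z\in\cN$ and $s>0$ with
$$z^+=s(u^+-g),\qquad \|z^+\|^2=s^2(1+\lambda)\|u^+\|^2.$$
Let $t:=s(1+\lambda)$ and $v:=z-tu$. Then $v^+=-s(g+\lambda u^+)$, so that
$$t\J'(u)(v)=-ts\|g\|^2=-\lambda\|z^+\|^2,\qquad
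\|v^+\|^2=s^2(\lambda+\lambda^2)\|u^+\|^2=\lambda\|z^+\|^2.$$
Now (A2) and (A1) yield
\[
\J(z)\leq\J(u)-\frac\lambda2\|z^+\|^2\leq\J(u)-\lambda\J(z).\qedhere
\]
\end{proof}

\section{Variational setting}
\label{sect:Var}

We return to $X=H^1(\R^N)^K$ and write $|\cdot|_q$ for the $L^q$-norm on $\R^N$.
The operator $L_i:=-\Delta+V_i$ is self-adjoint in $L^2(\R^N)$, with form domain
$H^1(\R^N)$. Its spectrum is bounded below, unbounded above, and does not contain
$0$. By the spectral theorem,
$$\langle u,v\rangle:=\sum_{i=1}^K\big(|L_i|^{1/2}u_i,|L_i|^{1/2}v_i\big)_{L^2}$$
is an inner product on $X$ whose norm $\|\cdot\|$ is equivalent to the
$H^1$-norm. The positive and the negative spectral subspaces $X^+\neq\{0\}$ and
$\tX$ are orthogonal, and
\begin{equation}\label{eq:B}
B(u,v)=\langle u^+,v^+\rangle-\langle\tu,\tv\rangle.
\end{equation}
Translations by elements of $\Z^N$ commute with each $L_i$. Hence they preserve
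the norm, the splitting, $\J$ and $\cN$.

By (F1)--(F3), for each $\eps>0$ there is $C_\eps>0$ with
\begin{equation}\label{eq:f}
|f(x,u)|\leq\eps|u|+C_\eps|u|^{p-1}.
\end{equation}
Taking $\eps$ small, we find $C_0>0$ such that
\begin{equation}\label{eq:lower}
\J(w)\geq\frac14\|w\|^2-C_0|w|_p^p\qquad\hbox{for }w\in X^+.
\end{equation}
By the Sobolev inequality we may thus fix $r,d>0$ such that $\J(w)\geq d$ for all
$w\in X^+$ with $\|w\|=r$.

In the rest of this section (V) and (F1)--(F6) are assumed. Since $F\geq0$,
\begin{equation}\label{eq:upper}
2\J(u)+\|\tu\|^2\leq\|u^+\|^2\qquad\hbox{for }u\in X,
\end{equation}
which gives (A1).

\begin{Lem}\label{LemA2}
Condition {\rm(A2)} holds. In particular, for $u\in\cN$,
\begin{equation}\label{eq:max}
\J(u)=\max_{\R^+u^+\oplus\tX}\J\geq d.
\end{equation}
\end{Lem}

\begin{proof}
We first reproduce the pointwise argument of \cite[Lemma 3.2]{Mederski}. Fix $x$,
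omit it from the notation, and let $u,v\in\R^K$. We claim that
\begin{equation}\label{eq:phi}
\vp(t):=f(u)\Big(\frac{t^2-1}2u+tv\Big)+F(u)-F(tu+v)\leq0\qquad\hbox{for }t\geq0.
\end{equation}
If $u=0$, then $\vp(t)=-F(v)\leq0$. Let $u\neq0$. Then $\vp(0)\leq0$ by (F4), and
$\vp(t)\to-\infty$ as $t\to\infty$ by (F5). So it suffices to check
\eqref{eq:phi} at points $t>0$ with $\vp'(t)=0$. With $z:=tu+v$ this equation
reads $f(u)z=f(z)u$. Denote the common value by $\gamma$ and put
$\beta:=f(u)u\geq0$. Then
$$\vp(t)=t\gamma-\frac{t^2+1}2\beta+F(u)-F(z).$$
If $\gamma\leq0$, then $\vp(t)\leq F(u)-\beta/2\leq0$ by (F4). If $\gamma>0$,
then $f(u)\neq0$, so $u$ does not minimize the nonnegative function $F$. Thus
$\beta\geq2F(u)>0$, and (F6) gives
$$\vp(t)\leq t\gamma-\frac{t^2+1}2\beta+\frac{\beta^2-\gamma^2}{2\beta}
=-\frac{(t\beta-\gamma)^2}{2\beta}\leq0.$$

Now let $u,v\in X$ and $t\geq0$. Integrating \eqref{eq:phi} and using the
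identity
$$\frac12B(tu+v,tu+v)-\frac12B(u,u)=B\Big(u,\frac{t^2-1}2u+tv\Big)+\frac12B(v,v),$$
we obtain
$$\J(tu+v)-\J(u)\leq\J'(u)\Big(\frac{t^2-1}2u+tv\Big)+\frac12B(v,v).$$
This implies (A2), because $B(v,v)\leq\|v^+\|^2$ and $\J'(u)(u)=0$ for $u\in\cN$.
Taking $v\in\tX$ in (A2) we get the equality in \eqref{eq:max}. The lower bound
holds since the half-space contains $ru^+/\|u^+\|$.
\end{proof}

The next lemma serves both for maximizing $\J$ on a half-space and for minimizing
it on $\cN$.

\begin{Lem}\label{LemComp}
Let $(u_n)\subset X$ satisfy $\J(u_n)\geq d$ and $u_n^+/\|u_n^+\|\weakto w\neq0$.
Then, along a subsequence, $\|u_n^+\|\to s\in(0,\infty)$ and $u_n\to u$ weakly in
$X$ and a.e. in $\R^N$, where $u^+=sw$.
\end{Lem}

\begin{proof}
Put $s_n:=\|u_n^+\|$ and $v_n:=u_n/s_n$. By \eqref{eq:upper} we have
$s_n^2\geq2d$ and $\|v_n\|^2\leq2$. Along a subsequence, $s_n\to s\in(0,\infty]$
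and $v_n\to v$ weakly and a.e. Here $v^+=w$, so $v\neq0$. If $s=\infty$, then
(F5) gives $F(x,s_nv_n)/s_n^2\to\infty$ a.e. on the set $\{v\neq0\}$. This
contradicts Fatou's lemma, because $F\geq0$ and $\J(u_n)\geq0$ implies
$\int_{\R^N}F(x,u_n)\,dx\leq s_n^2/2$. Hence $s<\infty$ and we take $u:=sv$.
\end{proof}

\begin{Lem}\label{LemA3}
Condition {\rm(A3)} holds.
\end{Lem}

\begin{proof}
We may assume that $\|w\|=1$. Let $M:=\R^+w\oplus\tX$. Since $\J(rw)\geq d$, there
are $z_n\in M$ with $d\leq\J(z_n)\to\sup_M\J\in[d,\infty]$. By
Lemma \ref{LemComp} we may assume that $z_n\to z$ weakly and a.e., and that
$z_n^+=\|z_n^+\|w\to sw=z^+$ in norm, with $s>0$. Weak lower semicontinuity of
the norm on $\tX$ and Fatou's lemma give $\J(z)\geq\lim_{n\to\infty}\J(z_n)$.
Thus $z$ maximizes $\J$ on $M$. Since $s>0$, the derivative $\J'(z)$ vanishes on
$\R w\oplus\tX=\R z\oplus\tX$, that is, $z\in\cN$.
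\end{proof}

\begin{proof}[Proof of \eqref{eq:key} and of Theorem \ref{ThMain}{\rm(a)}]
By Lemma \ref{LemA3} and \eqref{eq:max} we have $\cN\neq\emptyset$ and
$0<d\leq c<\infty$. Theorem \ref{ThAbstract} applies, and $\J(z)\geq c$ turns its
conclusion into \eqref{eq:key}.

Take any $(u_n)\subset\cN$ with $\J(u_n)\to c$, and put $w_n:=u_n^+/\|u_n^+\|$.
Fix $t>0$ with $t^2>4c$. By \eqref{eq:max} and \eqref{eq:lower},
$$\J(u_n)\geq\J(tw_n)\geq\frac{t^2}4-C_0t^p|w_n|_p^p,$$
so $\liminf_{n\to\infty}|w_n|_p>0$. Let $Q:=(0,1)^N$. The Sobolev inequality on
the cubes $y+Q$ gives
$$|w_n|_p^p=\sum_{y\in\Z^N}\|w_n\|_{L^p(y+Q)}^p
\leq C\|w_n\|^2\sup_{y\in\Z^N}\|w_n\|_{L^p(y+Q)}^{p-2}.$$
After translating each $u_n$ by an element of $\Z^N$, we may therefore assume
that $\liminf_{n\to\infty}\|w_n\|_{L^p(Q)}>0$. The embedding
$H^1(Q)\subset L^p(Q)$ is compact, so $w_n\weakto w\neq0$ along a subsequence. By
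Lemma \ref{LemComp}, along a further subsequence $(u_n)$ is bounded and converges
weakly and a.e. to some $u$ with $u^+\neq0$.

Inequality \eqref{eq:key} now shows that $\J'(u_n)\to0$. Moreover $u_n\to u$ in
$L^p_{loc}$, so $f(\cdot,u_n)\to f(\cdot,u)$ in $L^1_{loc}$ by (F1) and (F2).
Hence $\J'(u)(\psi)=\lim_{n\to\infty}\J'(u_n)(\psi)=0$ for all
$\psi\in\cC_0^\infty(\R^N)^K$. It follows that $\J'(u)=0$ and $u\in\cN$. Finally,
$$\J(v)=\J(v)-\frac12\J'(v)(v)=\int_{\R^N}\frac12f(x,v)v-F(x,v)\,dx
\qquad\hbox{for }v\in\cN,$$
and the integrand is nonnegative by (F4). Fatou's lemma gives
$c\leq\J(u)\leq\lim_{n\to\infty}\J(u_n)=c$.
\end{proof}

\begin{Rem}
By \eqref{eq:key}, every minimizer of $\J$ on $\cN$ is a solution. The argument
above applies to each subsequence of a minimizing sequence, so every minimizing
sequence is a bounded Palais-Smale sequence. Also, (A3) and \eqref{eq:max} give at
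once the formula $c=\inf_{w\in X^+\setminus\{0\}}\max_{\R^+w\oplus\tX}\J$ of
\cite{SzulkinWeth,Mederski}.
\end{Rem}

\section{Continuity and exponential decay}
\label{sect:Decay}

In this section we assume only (V) and (F1)--(F3), so that \eqref{eq:B} and
\eqref{eq:f} are available. Let $u\in X$ be a solution of \eqref{eq}.

\begin{Lem}\label{LemWeight}
There is $\alpha\in(0,\frac12]$ such that $e^{\alpha|x|}|u|\in L^p(\R^N)$.
\end{Lem}

\begin{proof}
For $0<\alpha\leq\frac12$ and $n\geq1$ let $\rho(x):=\exp(\alpha\min\{|x|,n\})$.
This function is bounded and Lipschitz, and $b:=\nabla\rho/\rho$ satisfies
$|b|\leq\alpha$. Put $v:=\rho u\in X$ and $\psi:=v^+-\tv$. Then $\|\psi\|=\|v\|$,
and $B(v,\psi)=\|v\|^2$ by \eqref{eq:B}. We test \eqref{eq} with $\rho\psi\in X$.
Below, $C$ depends only on the equivalence of norms and on Sobolev constants. On
the one hand,
$$B(u,\rho\psi)=\sum_{i=1}^K\int_{\R^N}(\nabla v_i-v_ib)\cdot(\nabla\psi_i+\psi_ib)
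+V_i(x)v_i\psi_i\,dx\geq(1-C\alpha)\|v\|^2.$$
Fix $\alpha$ with $C\alpha\leq\frac14$. On the other hand, let $\eps,R>0$. Since
$|v|\leq e^{\alpha R}|u|$ for $|x|\leq R$, estimate \eqref{eq:f} and H\"older's
inequality give
\begin{align*}
B(u,\rho\psi)&=\int_{\R^N}\rho f(x,u)\psi\,dx
\leq\int_{\R^N}\big(\eps+C_\eps|u|^{p-2}\big)|v||\psi|\,dx\\
&\leq C\Big(\eps+C_\eps\|u\|_{L^p(\{|x|>R\})}^{p-2}\Big)\|v\|^2
+CC_\eps e^{\alpha R}|u|_p^{p-1}\|v\|.
\end{align*}
Choose $\eps$ and then $R$, independently of $n$, so that the coefficient of
$\|v\|^2$ in the last line is at most $\frac14$. Then
$\|\rho u\|\leq2CC_\eps e^{\alpha R}|u|_p^{p-1}$ for all $n$. We conclude by the
Sobolev inequality and monotone convergence as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}{\rm(b)}]
Write \eqref{eq} as $(1-\Delta)u=h$, where $h_i:=(1-V_i)u_i+f_i(\cdot,u)$. By
\eqref{eq:f} we have $|h|\leq C(|u|+|u|^{p-1})$, so $h\in L^2+L^{p/(p-1)}$. The
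operator $1-\Delta$ is injective on tempered distributions and has the integrable
fundamental solution
$$G(x)=\int_0^\infty(4\pi t)^{-N/2}e^{-t-|x|^2/(4t)}\,dt,$$
see \cite[Chapter V, \S3]{Stein}. Hence $u=G*h$. Take $\alpha$ from
Lemma \ref{LemWeight} and put $U:=e^{\alpha|x|}|u|$ and
$G_\alpha:=e^{\alpha|x|}G$. Since
$e^{\alpha|x|}\leq e^{\alpha|x-y|}e^{\alpha|y|}$ and $p>2$,
\begin{equation}\label{eq:conv}
U\leq C\,G_\alpha*(U+U^{p-1})\leq2C\,G_\alpha*(1+U^{p-1}).
\end{equation}

As $p<2^*$, we can fix $\theta$ with $\frac{p-2}p<\theta<\min\{1,\frac2N\}$. From
$\alpha|x|\leq\frac t2+\frac{|x|^2}{8t}$ and Minkowski's inequality we get
$$|G_\alpha|_m\leq C\int_0^\infty t^{-\frac N2(1-\frac1m)}e^{-t/2}\,dt<\infty
\qquad\hbox{if }0\leq1-\frac1m\leq\theta.$$
By Young's inequality, convolution with $G_\alpha$ maps $L^{q_1}$ into $L^{q_2}$
whenever $q_1,q_2\in[1,\infty]$ and $0\leq\frac1{q_1}-\frac1{q_2}\leq\theta$.

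Suppose that $U\in L^q+L^\infty$ for some $q\in[p,\infty)$. By
Lemma \ref{LemWeight} this is true for $q=p$. Then
$1+U^{p-1}\in L^{q/(p-1)}+L^\infty$, and \eqref{eq:conv} gives
$U\in L^{\bar q}+L^\infty$, where
$$\frac1{\bar q}:=\max\Big\{0,\frac{p-1}q-\theta\Big\}
\leq\max\Big\{0,\frac1q-\Big(\theta-\frac{p-2}p\Big)\Big\}.$$
After finitely many such steps we reach $U\in L^\infty$. Then $h$ is bounded, so
$u=G*h$ is continuous, being a convolution of an integrable function with a
bounded one. Therefore $|u(x)|\leq|U|_\infty e^{-\alpha|x|}$ for every
$x\in\R^N$.
\end{proof}

\begin{Rem}
The argument in \cite[Section 4]{Mederski} treats each equation separately and
uses the componentwise bound $|f_i(x,u)|\leq a(1+|u|^{p-2})|u_i|$. For $K\geq2$
this bound does not follow from (F1)--(F3). For instance,
$F(u)=(u_1^2+u_1u_2+u_2^2)^{p/2}$ has $f_1(u)\neq0$ if $u_1=0\neq u_2$. The proof
above uses only \eqref{eq:f}, so it covers such couplings as well.
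\end{Rem}

\end{document}
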